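\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\DP}{\mathsf{DP}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{R\'enyi Secrecy Capacities of Wiretap Channels\\ and Differentially Private Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wiretap channel when leakage is measured by a R\'enyi divergence of order $\alpha\in(1,\infty]$. For Sibson's $\alpha$-mutual information, which at $\alpha=\infty$ is the maximal leakage, we determine the capacity region of every multi-antenna Gaussian wiretap channel at every order. We also determine the capacities of binary symmetric, erasure and semi-deterministic wiretap channels. For binary symmetric channels with crossover probabilities $p<q<1/2$, the capacity under maximal leakage is the relative entropy $d(p\|q)$. We then consider pure differential privacy, which requires every possible observation of the eavesdropper to be almost equally likely under all messages. For Gaussian channels, and for discrete channels in which the eavesdropper's transition matrix has linearly independent columns, we prove that differentially private communication at a positive rate is possible whenever the ordinary secrecy capacity is positive. We also settle this feasibility question for all discrete binary-input channels. Finally, we show that the single-letter formula of Yu and Tan for R\'enyi secrecy with a product target distribution is incorrect at every order above one for which it was stated. For orders in $(1,2]$, no version of it with a fixed number of letters is correct.
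\end{abstract}

\section{Introduction}

How fast can a message be sent over a wiretap channel if the eavesdropper's chance of guessing anything about it may grow only by a factor $1+o(1)$? The classical theory of Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} does not answer this question. Mutual information and total variation give additive guarantees. A leakage of $\e^{-n\delta}$ is compatible with a guessing probability that rises from $\e^{-nR}$ to about $\e^{-n\delta}$. Multiplicative guarantees call for R\'enyi divergences of order $\alpha>1$. The standard measures of this kind are Sibson's $\alpha$-mutual information \cite{Verdu,Liao}, its limit the maximal leakage \cite{IWK}, and differential privacy \cite{DMNS}.

Yu and Tan \cite{YT} approached this problem through channel resolvability. They found the resolvability rate for orders in $[0,2]\cup\{\infty\}$. They applied it to a wiretap channel in which the output of the eavesdropper (Eve) must approximate a product distribution for each message. Yu later settled resolvability at the remaining orders \cite{Yu24}, as well as the related order-$\infty$ problems of common information and channel synthesis \cite{Yu26}.

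Less is known about the wiretap problem. Achievability results under R\'enyi-type criteria appear in \cite{Moj,Kav}. Merhav \cite{Merhav} computed the exponent of Eve's probability of correct decoding for the usual random code ensemble. Pathegama and Barg \cite{PB} recently studied the optimality of particular codes under R\'enyi and Sibson leakage. To our knowledge, the only capacity formula of order above one for stochastic encoders and a noisy legitimate receiver (Bob) is \cite[Thm.~6]{YT}. We show below that its converse part is false.

The resolvability approach makes Eve's output distribution flat for every message, and at high orders this is expensive. For Sibson's measure we instead use a code that Bob can barely decode, and ask how atypical Eve's noise must be before she can decode it too. For differential privacy we give her output distribution large peaks on purpose, and arrange that all messages share them.

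\subsection{Main Contributions}

\begin{enumerate}
\item We determine the optimal tradeoff between secret and non-secret rates under $\alpha$-mutual information, for every Gaussian wiretap channel and every $\alpha\in(1,\infty]$ (Theorem~\ref{thm:gauss}). The numbers of antennas are arbitrary and no degradedness is assumed. The limit $\alpha\downarrow1$ is the known multi-antenna secrecy capacity \cite{KW,OH,LS,Bustin}.
\item For discrete channels we give single-letter upper and lower bounds (Theorem~\ref{thm:dmc}). They meet at all orders for binary symmetric, erasure and semi-deterministic channels.
\item We disprove the formula of \cite[Thm.~6]{YT}. For binary symmetric channels and a uniform target, we determine exactly when the capacity in that problem is positive (Theorem~\ref{thm:product}).
\item We characterize when pure differential privacy is achievable at a positive rate (Proposition~\ref{prop:dp} and Theorem~\ref{thm:dp}). For Gaussian channels and for eavesdroppers with an invertible transition matrix, it requires no larger channel advantage than weak secrecy does.
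\end{enumerate}

\subsection{Notation}

Logarithms are natural and $[x]^+=\max\{x,0\}$. The binary entropy and binary relative entropy are $h(\cdot)$ and $d(\cdot\|\cdot)$, and $\mathsf h$ is differential entropy. The R\'enyi divergence of order $\alpha$ is $D_\alpha$. Throughout, $\alpha\in(1,\infty]$ and
\[
\kappa:=\frac{\alpha}{\alpha-1}\in[1,\infty).
\]
For $U$ on a finite set, Arimoto's conditional entropy is
\[
H_\alpha(U|Z):=-\kappa\log\E\,\|P_{U|Z}(\cdot|Z)\|_\alpha .
\]
We write $\Pi_L$ for the orthogonal projector onto a subspace $L$. For a symmetric matrix $B$, we write $B|_L$ for its compression to $L$.

\subsection{Problem Formulation}

A memoryless wiretap channel consists of a channel $W$ from $X$ to Bob's output $Y$ and a channel $V$ from $X$ to Eve's output $Z$. It is \emph{discrete} if all alphabets are finite. It is \emph{Gaussian} if
\[
Y=A_bX+N_b,\qquad Z=A_eX+N_e,\qquad X\in\R^d,\quad Z\in\R^m,
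\]
where $A_b,A_e$ are arbitrary real matrices and the noises are standard Gaussian. In that case we impose the power constraint $\E\|X^n\|^2\le n\mathsf P$, with $\mathsf P>0$.

As in \cite{YT}, there is a non-secret message $M_0$ and a secret message $M_1$. They are independent and uniform on sets $\mathcal M_j$ of size $\lceil\e^{nR_j}\rceil$. The encoder may be stochastic. Bob must recover both messages with error probability tending to zero. We consider three secrecy requirements:
\begin{align}
I_\alpha(M_1;Z^n):=\min_{Q_{Z^n}}D_\alpha(P_{M_1Z^n}\|P_{M_1}Q_{Z^n})&\to0,\label{eq:sib}\\
D_\alpha(P_{M_1Z^n}\|P_{M_1}Q_Z^n)&\to0,\label{eq:eff}\\
\max_{m_1,m_1'}D_\infty(P_{Z^n|M_1=m_1}\|P_{Z^n|M_1=m_1'})&\to0.\label{eq:dp}
\end{align}

Condition \eqref{eq:sib} says that Sibson's $\alpha$-mutual information vanishes. Let $\mathcal R_\alpha$ be the closure of the set of pairs $(R_0,R_1)$ achievable under it, and let $C_\alpha$ be the largest $R_1$ in $\mathcal R_\alpha$. Since $M_1$ is uniform, Sibson's identity \cite{Verdu} gives
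\begin{equation}\label{eq:sibid}
I_\alpha(M_1;Z^n)=\log|\mathcal M_1|-H_\alpha(M_1|Z^n).
\end{equation}
The quantity $\exp I_\infty(M_1;Z^n)$ is the largest factor by which $Z^n$ can increase the probability of guessing a randomized function of $M_1$ \cite{IWK}. Thus $C_\infty$ answers our opening question.

Condition \eqref{eq:eff}, for a prescribed $Q_Z$, is the criterion of \cite{YT}. We denote its capacity by $C_\alpha(Q_Z)$. Condition \eqref{eq:dp} is pure differential privacy with a vanishing parameter, where all pairs of messages are neighbours. We denote its capacity by $C_\DP$. With $C_1$ the ordinary secrecy capacity,
\[
C_\alpha(Q_Z)\le C_\alpha,\qquad C_\DP\le C_\infty\le C_\alpha\le C_1 .
\]

\section{Main Results}

\subsection{One-Shot Bounds}

Two one-shot statements underlie the capacity theorems. They are proved in Appendix~\ref{app:oneshot}.

\begin{lem}[Change of Measure]\label{lem:var}
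For $(U,Z)\sim P$ with $U$ on a finite set,
\[
H_\alpha(U|Z)=\min_{\tP_{UZ}}\bigl\{H_{\tP}(U|Z)+\kappa D(\tP_{UZ}\|P_{UZ})\bigr\}.
\]
\end{lem}

\begin{lem}[Binning at All Orders]\label{lem:hash}
Let $f$ be a uniformly random map from the alphabet of $U$ to $\{1,\dots,M\}$. For every $t\ge1$,
\[
\E_f\,\e^{(\log M-H_\alpha(f(U)|Z))/\kappa}\le1+\frac1t+2t^4\,\e^{(\log M-H_\alpha(U|Z))/\kappa}+2M^2\e^{-t^2/3}.
\]
\end{lem}

\begin{rem}
Both lemmas are of a known type. See \cite{Shay} for variational formulas and \cite{HT,LLY} for privacy amplification under R\'enyi measures. We include proofs because we need $\alpha=\infty$ and continuous $Z$.
\end{rem}

\subsection{Gaussian Channels}

Fix a $d\times d$ matrix $S\succeq0$ and put
\[
B:=S^{1/2}A_b^TA_bS^{1/2},\qquad G_0:=A_eS^{1/2}.
\]
A \emph{test channel} is $Z'=GX+N'$, where $G\in\R^{m\times d}$ and $N'\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. Its \emph{information matrix} is $E:=G^T\Sigma^{-1}G$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $(I+E)^{-1}(I+B)$, and define
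\begin{align}
\Lambda(G,\Sigma)&:=\frac12\sum_{j=1}^d[\log\lambda_j]^+,\nonumber\\
\Delta(G,\Sigma)&:=\frac12\bigl(\|G-G_0\|_F^2+\tr\Sigma-m-\log\det\Sigma\bigr),\nonumber\\
K_\alpha(S)&:=\min_{G,\Sigma}\bigl\{\Lambda(G,\Sigma)+\kappa\Delta(G,\Sigma)\bigr\}.\label{eq:K}
\end{align}
Here $\Lambda$ is the ordinary secrecy capacity against the test channel when the input covariance is at most $I$ \cite{Bustin}. The quantity $\Delta$ is the exponent of the probability that Eve's channel behaves like the test channel. The sublevel sets of $\Delta$ are compact, locally uniformly in $S$. Hence the minimum is attained and $K_\alpha$ is continuous. The next two results are proved in Appendix~\ref{app:gauss}.

\begin{thm}[Gaussian Capacity Region]\label{thm:gauss}
For every Gaussian wiretap channel and every $\alpha\in(1,\infty]$,
\[
\mathcal R_\alpha=\bigcup_{S\succeq0:\ \tr S\le\mathsf P}\Bigl\{(R_0,R_1)\in\R_+^2:\ R_0+R_1\le\tfrac12\log\det(I+B),\ \ R_1\le K_\alpha(S)\Bigr\}.
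\]
In particular, $C_\alpha=\max_{\tr S\le\mathsf P}K_\alpha(S)$. The region is unchanged if \eqref{eq:sib} is weakened to $I_\alpha(M_1;Z^n)=o(n)$.
\end{thm}

\begin{cor}[Maximal Leakage]\label{cor:scalar}
For the scalar Gaussian channel with signal-to-noise ratios $\gamma_b>\gamma_e$,
\[
C_\infty=\frac12\Bigl(1+\gamma_e-a^2+\log\frac{1+\gamma_b}{a^2}\Bigr),\quad\text{where } a>0 \text{ solves }\ a-\frac1a=\sqrt{\frac{\gamma_b\gamma_e}{1+\gamma_b}} .
\]
\end{cor}

\begin{rem}
Against a known test channel one would signal in the subspace where Bob is stronger. Here a single code must work against all test channels, and that subspace varies with the test channel. The main step of the proof (Lemma~\ref{lem:flag}) shows that one \emph{chain} of subspaces is enough. A superposition code serves all subspaces of a chain at once. Layered codes for the ordinary multi-antenna problem appear in \cite{KKK}.
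\end{rem}

\begin{rem}
The proof shows that \eqref{eq:K} is a convex program in the variables $(G,\Sigma+GG^T)$. The converse combines a change of channel in the style of Dueck and K\"orner \cite{DK} with the channel enhancement of \cite{LS,Bustin}.
\end{rem}

\subsection{Discrete Channels}

For an input distribution $P_X$ and a channel $V'$ from $\mathcal X$ to $\mathcal Z$ with output $Z'$, let
\[
\Lambda(P_X,V'):=\sup\,\bigl\{I(U;Y|T)-I(U;Z'|T)\bigr\}.
\]
The supremum is over finite random variables $(T,U)-X-(Y,Z')$ with $X\sim P_X$. The next two results are proved in Appendix~\ref{app:dmc}.

\begin{thm}[Bounds for Discrete Channels]\label{thm:dmc}
For every discrete wiretap channel and every $\alpha\in(1,\infty]$,
\begin{align}
C_\alpha&\ge\sup_{P_{UX}}\ \min_{V'_{Z|UX}}\bigl\{[I(U;Y)-I(U;Z')]^++\kappa D(V'\|V|P_{UX})\bigr\},\label{eq:lb}\\
C_\alpha&\le\sup_{P_X}\ \inf_{V'_{Z|X}}\bigl\{\Lambda(P_X,V')+\kappa D(V'\|V|P_X)\bigr\}.\label{eq:ub}
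\end{align}
\end{thm}

\begin{cor}[Exact Capacities]\label{cor:dmc}
Let $\alpha\in(1,\infty]$.
\begin{enumerate}
\item For every discrete wiretap channel, $C_\alpha>0$ if and only if $C_1>0$.
\item Let $W=\mathrm{BSC}(p)$ and $V=\mathrm{BSC}(q)$ with $0\le p<q<1/2$. Put $q_\alpha:=q^\alpha/(q^\alpha+(1-q)^\alpha)$ and $q_\infty:=0$. Let $h_\alpha(q)$ be the R\'enyi entropy of $(q,1-q)$. Then
\[
C_\alpha=\begin{cases}h_\alpha(q)-h(p),&p\le q_\alpha,\\ \kappa\,d(p\|q),&p\ge q_\alpha.\end{cases}
\]
In particular, $C_\infty=d(p\|q)$.
\item If $W$ and $V$ are erasure channels with erasure probabilities $p<q<1$, then
\[
C_\alpha=\min_{t\in[p,q]}\bigl\{(t-p)\log|\mathcal X|+\kappa\,d(t\|q)\bigr\}.
\]
\item If $Y$ is a function of $X$, then $C_\alpha=\max_{P_X}\min_{V'}\{H(Y|Z')+\kappa D(V'\|V|P_X)\}$.
\end{enumerate}
\end{cor}

\begin{rem}
For $\alpha=\infty$ and $U=X$, the bound \eqref{eq:lb} is closely related to the ensemble exponent of \cite{Merhav}. For $p=0.1$ and $q=0.3$ we have $C_1\approx0.286$ and $C_\infty\approx0.116$ nats. Resolvability coding with $U=X$ gives only $h_\infty(q)-h(p)\approx0.032$ nats.
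\end{rem}

\subsection{Product Target Distributions}

For $\alpha\in(1,2]\cup\{\infty\}$, \cite[Thm.~6]{YT} asserts that $C_\alpha(Q_Z)$ equals
\begin{equation}\label{eq:YT}
\max_{P_{UX}:\,P_Z=Q_Z}\Bigl\{I(U;Y)-\max_{V'_{Z|UX}}\bigl[D(P_{Z'|U}\|Q_Z|P_U)-\kappa D(V'\|V|P_{UX})\bigr]\Bigr\}.
\end{equation}
Let $F_\alpha^{(k)}$ be the value of \eqref{eq:YT} for the $k$-fold product channel and the target $Q_Z^k$. The next theorem is proved in Appendix~\ref{app:product}.

\begin{thm}[Failure of the Single-Letter Formula]\label{thm:product}
Let $W=\mathrm{BSC}(p)$ and $V=\mathrm{BSC}(q)$ with $0<p<q<1/2$, and let $Q_Z$ be uniform. Put $\rho_b:=1-2p$ and $\rho_e:=1-2q$.
\begin{enumerate}
\item For $\alpha\in(1,2]$ we always have $C_\alpha(Q_Z)>0$. However, for every such $\alpha$, every $q$ and every $k$, we have $F^{(k)}_\alpha=0$ for all $p$ sufficiently close to $q$.
\item We have $C_\infty(Q_Z)>0$ if and only if $\rho_b^2>\rho_e$. However, $F_\infty^{(1)}=0$ whenever $\log2-h(p)\le\log(1+\rho_e)$. Both inequalities hold for $p=1/4$ and $q=2/5$.
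\end{enumerate}
\end{thm}

\begin{rem}
The converse in \cite{YT} uses the inequality $I(M_0M_1;Y^n)\le nI(M_0M_1;Y_J)$, where $J$ is a uniform time index. This can fail for a stochastic encoder. If a message bit is the parity of two otherwise uniform inputs, the right side is zero and the left side is positive. The resolvability theorems, the achievability results and the deterministic-encoder theorem of \cite{YT} do not use this step. For the channels above with $\alpha\in(1,2]$ and $p\le q_\alpha$, Corollary~\ref{cor:dmc} supplies a valid converse for the rate $h_\alpha(q)-h(p)$ achieved in \cite{YT}.
\end{rem}

\section{Application to Differential Privacy}

Condition \eqref{eq:dp} allows no exceptional observations, however unlikely. In effect Eve chooses her own noise while Bob's remains random. Theorem~\ref{thm:product} suggests that Bob then needs a substantial advantage, since flattening Eve's output requires $\rho_b^2>\rho_e$. We show that he does not. The proofs are in Appendix~\ref{app:dp}.

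\subsection{Main Result for General Channels}

\begin{defn}
A \emph{bit embedding} consists of an integer $k$ and two distributions $P_+,P_-$ on $\mathcal X^k$, with finite second moments in the Gaussian case. Let $U$ be uniform on $\{\pm1\}$ and let $X^k\sim P_U$. Define
\[
\beta_b:=\E\bigl[\E[U|Y^k]^2\bigr],\qquad\beta_e:=\operatorname{ess\,sup}\ \E[U|Z^k]^2 .
\]
\end{defn}

\begin{prop}\label{prop:dp}
For every discrete or Gaussian wiretap channel, $C_\DP>0$ if and only if some bit embedding has $\beta_b>\beta_e$.
\end{prop}

\begin{rem}
Under $N$ repetitions, Bob's information grows like $N\beta_b$, while Eve's worst-case log-likelihood ratio grows like $N\sqrt{\beta_e}$. Combining repetition and parity, as in the polarization lemma of \cite{SV}, therefore needs $\beta_b>\sqrt{\beta_e}$. To remove the square root we compare $N$ independent signs with $N$ copies of one random sign. Bob can tell these apart once $N\beta_b$ is large. At Eve, by the inequality of arithmetic and geometric means, the second density is everywhere at least $(1-\beta_e)^{N/2}$ times the first. We then turn this one-sided bound into a two-sided one.
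\end{rem}

\subsection{Single-Letter Characterizations}

Recall that $V$ is \emph{less noisy} than $W$ if $I(U;Z)\ge I(U;Y)$ for all $U-X-(Y,Z)$. This holds if and only if $C_1=0$ \cite{CK}.

For a discrete channel $V$, consider the cone in $\R^{\mathcal X}$ generated by the columns $V(z|\cdot)$. Choose one column on each extreme ray. We call $V$ \emph{simplicial} if the chosen columns are linearly independent. The all-ones vector is the sum of all columns, so it is then a unique combination of the chosen ones, with positive coefficients. Scaling the chosen columns by these coefficients defines a channel $V^*$.

Every binary-input channel is simplicial. Every channel with linearly independent columns is simplicial and has $V^*=V$.

\begin{thm}[Feasibility of Pure Differential Privacy]\label{thm:dp}
\leavevmode
\begin{enumerate}
\item For every Gaussian wiretap channel, $C_\DP>0$ if and only if $A_b^TA_b\not\preceq A_e^TA_e$. Equivalently, $C_\DP>0$ if and only if $C_1>0$.
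\item For a discrete wiretap channel with $V$ simplicial and $W$ arbitrary, $C_\DP>0$ if and only if $V^*$ is not less noisy than $W$. In particular, if $V$ has linearly independent columns, then $C_\DP>0$ if and only if $C_1>0$.
\end{enumerate}
\end{thm}

\begin{rem}
The passage to $V^*$ cannot be omitted. If $V$ is an erasure channel with erasure probability below one, then $V^*$ is noiseless and $C_\DP=0$, although $C_\infty$ may be positive. For binary symmetric channels with $\rho_b^2\le\rho_e<\rho_b$, differential privacy is achievable at a positive rate, but order-$\infty$ secrecy with a uniform target is not.
\end{rem}

\section{Conclusion and Future Work}

We determined the secrecy capacity under $\alpha$-mutual information, including maximal leakage, for all Gaussian wiretap channels and for three standard discrete families. We also characterized when pure differential privacy is feasible. The following questions remain open.
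\begin{enumerate}
\item \emph{General discrete channels}: We do not have a formula for $C_\alpha$ for every discrete channel. The test channel in \eqref{eq:lb} may depend on the auxiliary variable, while the one in \eqref{eq:ub} may not. The problem with a product target is also open again.
\item \emph{The value of $C_\DP$}: Our construction gives a positive rate but is not optimized. We also do not know whether Proposition~\ref{prop:dp} has a single-letter form when $V$ is not simplicial.
\end{enumerate}

\appendices

\section{Preliminaries for the Proofs}

We use three standard facts.
\begin{itemize}
\item[(F1)] \emph{Chernoff bound.} Let $\xi$ be a sum of independent $[0,1]$-valued variables with $\E\xi\le\mu$, and let $0<\delta\le1$. Then $\Pr\{\xi\ge(1+\delta)\mu\}\le\e^{-\delta^2\mu/3}$. If $\E\xi=\mu$, the same bound holds for $\Pr\{\xi\le(1-\delta)\mu\}$.
\item[(F2)] \emph{Maximum entropy.} Let $(T_*,Z_*)$ be a zero-mean Gaussian pair whose second moments are the time averages of those of $(T_i,Z_i)$, $i\le n$. Then $\mathsf h(Z^n|T^n)\le n\,\mathsf h(Z_*|T_*)$.
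\item[(F3)] \emph{Information matrices.} Two linear Gaussian channels with the same information matrix can each simulate the other. Information matrices add over observations with independent noises.
\end{itemize}

\section{Proofs of Lemmas \ref{lem:var} and \ref{lem:hash}}\label{app:oneshot}

\subsection{Proof of Lemma \ref{lem:var}}

For a probability vector $p$ we have
\[
\min_{\tilde p}\{H(\tilde p)+\kappa D(\tilde p\|p)\}=-\kappa\log\|p\|_\alpha .
\]
Indeed, for finite $\alpha$ the objective equals $(\kappa-1)D(\tilde p\,\|\,p^\alpha/\|p\|_\alpha^\alpha)-\kappa\log\|p\|_\alpha$. For $\alpha=\infty$ it equals $-\sum\tilde p\log p$. Apply this to $p_z:=P_{U|Z=z}$ for each $z$. It remains to minimize $\kappa D(\tP_Z\|P_Z)-\kappa\E_{\tP}\log\|p_Z\|_\alpha$. The minimum is $-\kappa\log\E\|p_Z\|_\alpha$, attained when $d\tP_Z/dP_Z\propto\|p_z\|_\alpha$.

\subsection{Proof of Lemma \ref{lem:hash}}

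Fix $z$. Call $u$ light if $p_z(u)\le1/(t^4M)$, and heavy otherwise. There are at most $t^4M$ heavy points. By (F1) and a union bound, outside an event of probability at most $2M\e^{-t^2/3}$, every bin has light mass at most $(1+1/t)/M$ and contains at most $2t^4$ heavy points. In that case the image $f(p_z)$ of $p_z$ satisfies
\[
\|f(p_z)\|_\alpha\le(1+1/t)M^{-1/\kappa}+2t^4\|p_z\|_\alpha
\]
by the triangle inequality. On the exceptional event, $\|f(p_z)\|_\alpha\le1$. Multiplying by $M^{1/\kappa}\le M$ and averaging over $f$ and $Z$ proves the lemma.

\subsection{From Equivocation to Secrecy}

\begin{lem}\label{lem:code}
Let $U$ be uniform on a finite set $\cC$, depending on $n$, and let $X^n$ be generated from $U$. Suppose that Bob recovers $U$ with vanishing error probability. Suppose also that for some $\delta>0$,
\[
\log|\cC|\ge n(R_0+R_1+\delta),\qquad H_\alpha(U|Z^n)\ge n(R_1+\delta).
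\]
Then $(R_0,R_1)$ is achievable under \eqref{eq:sib}, using the same set of input sequences.
\end{lem}

\begin{IEEEproof}
Choose $(f_0,f_1):\cC\to\mathcal M_0\times\mathcal M_1$ uniformly at random. Apply Lemma~\ref{lem:hash} to $f_1$ with $t=n$. The random variable under the expectation is at least $1$, and its mean tends to $1$. Hence $\log|\mathcal M_1|-H_\alpha(f_1(U)|Z^n)\to0$ in probability. By (F1), with probability tending to one, every fibre of $(f_0,f_1)$ has at least $(1-1/n)|\cC|/(|\mathcal M_0||\mathcal M_1|)$ points. Fix maps with both properties.

To send $(m_0,m_1)$, choose $U$ uniformly in the corresponding fibre. The resulting law of $U$ is at most $(1-1/n)^{-1}$ times the uniform law. The error probability and the joint density of $(f_1(U),Z^n)$ therefore grow by at most this factor. Thus $H_\alpha(f_1(U)|Z^n)$ decreases by at most $-\kappa\log(1-1/n)$, and \eqref{eq:sibid} gives \eqref{eq:sib}.
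\end{IEEEproof}

\section{Proofs of Theorem \ref{thm:gauss} and Corollary \ref{cor:scalar}}\label{app:gauss}

\subsection{Converse Part}

Given a code, let $S:=\frac1n\sum_i\E[X_iX_i^T]$, so that $\tr S\le\mathsf P$. We can write $X_i=S^{1/2}\bar X_i$ with $\frac1n\sum_i\E[\bar X_i\bar X_i^T]=I$. If $S$ is singular, we give $\bar X_i$ an independent standard Gaussian component in $\ker S$. With $\bar X$ as input, Bob's information matrix is $B$ and Eve's channel matrix is $G_0$.

Pass $\bar X^n$ through any memoryless test channel $(G,\Sigma)$ to obtain $Z'^n$. By data processing, $D(P_{M_1Z'^n}\|P_{M_1Z^n})\le n\Delta(G,\Sigma)$. Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:c1}
H_\alpha(M_1|Z^n)\le H(M_1|Z'^n)+n\kappa\Delta(G,\Sigma).
\end{equation}

Define
\begin{equation}\label{eq:Omega}
J:=(I+E)^{1/2},\qquad\Omega:=J^{-1}(I+B)J^{-1}.
\end{equation}
The eigenvalues of $\Omega$ are the $\lambda_j$. Let $\Omega_+$ be obtained from $\Omega$ by replacing each $\lambda_j$ with $\max\{\lambda_j,1\}$. Then $F:=J\Omega_+J-I$ satisfies $F\succeq B$ and $F\succeq E$.

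Let $Z'':=(F-E)^{1/2}\bar X+N''$, with independent standard noise. By (F3), $Y$ can be simulated from $(Z',Z'')$. Hence
\begin{align*}
H(M_1|Z'^n)-H(M_1|Y^n)&\le I(M_1;Z''^n|Z'^n)\le\mathsf h(Z''^n|Z'^n)-\mathsf h(N''^n)\\
&\le\frac n2\log\frac{\det(I+F)}{\det(I+E)}=n\Lambda(G,\Sigma),
\end{align*}
where the last inequality is (F2).

Combine this with \eqref{eq:sibid}, \eqref{eq:c1} and Fano's inequality, and choose the optimal test channel. We obtain $R_1\le K_\alpha(S)+\frac1nI_\alpha(M_1;Z^n)+o(1)$. Fano's inequality and (F2) also give $R_0+R_1\le\frac12\log\det(I+B)+o(1)$. Passing to a subsequence along which $S$ converges completes the converse.

\subsection{Reduction to a Chain of Subspaces}

Fix $S$. For a subspace $L\subseteq\R^d$ put $r_B(L):=\frac12\log\det((I+B)|_L)$, with $r_B(\{0\})=0$. Define $r_E(L)$ in the same way, and let
\[
\Phi_L(G,\Sigma):=r_B(L)-r_E(L)+\kappa\Delta(G,\Sigma).
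\]

\begin{lem}\label{lem:flag}
There are subspaces $\R^d=L_0\supset L_1\supset\dots\supset L_d=\{0\}$ with $\dim L_j=d-j$ such that, for every test channel,
\[
\max_{0\le j\le d}\Phi_{L_j}(G,\Sigma)\ge K_\alpha(S).
\]
\end{lem}

\begin{IEEEproof}
\emph{Step 1: The maximizing subspaces.} Use the notation \eqref{eq:Omega} and put $N:=JL$. Then
\[
r_B(L)-r_E(L)=\tfrac12\log\det(\Omega|_N)\le\tfrac12\log\det(\Omega_+|_N)\le\tfrac12\log\det\Omega_+=\Lambda .
\]
The second inequality follows from $\det(\Omega_+|_N)=\det\Omega_+\cdot\det(\Omega_+^{-1}|_{N^\perp})$ and $\Omega_+^{-1}\preceq I$.

Let $N_>$ and $N_\ge$ be the spans of the eigenvectors of $\Omega$ with eigenvalues $>1$ and $\ge1$, respectively. The first inequality is tight exactly when $N\subseteq N_\ge$. The second is tight exactly when $N\supseteq N_>$. Thus $\max_L\Phi_L=\Lambda+\kappa\Delta$, and $L$ is a maximizer if and only if
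\begin{equation}\label{eq:active}
N_>\subseteq JL\subseteq N_\ge .
\end{equation}

\emph{Step 2: Convexity.} Parametrize test channels by $\theta=(G,\Gamma)$, where $\Gamma:=\Sigma+GG^T$. The domain $\{\Gamma\succ GG^T\}$ is open and convex. Since $2r_E(L)=\log\det(\Sigma+G\Pi_LG^T)-\log\det\Sigma$, we have
\begin{align*}
\Phi_L={}&r_B(L)-\tfrac12\log\det(\Gamma-G\Pi_{L^\perp}G^T)-\tfrac{\kappa-1}2\log\det(\Gamma-GG^T)\\
&+\tfrac\kappa2\bigl(\tr\Gamma-2\tr G^TG_0+\|G_0\|_F^2-m\bigr).
\end{align*}
For any orthogonal projector $\Pi$, the map $\theta\mapsto\Gamma-G\Pi G^T$ is concave in the semidefinite order. The function $-\log\det$ is convex and decreasing. As $\kappa\ge1$, each $\Phi_L$ is smooth and convex in $\theta$.

\emph{Step 3: Replacing a mixture by a chain.} Let $\theta^*$ attain \eqref{eq:K}. From now on evaluate $J$, $N_>$ and $N_\ge$ at $\theta^*$. The set of subspaces is compact, and $\Phi_L(\theta)$ and $\nabla\Phi_L(\theta)$ are jointly continuous in $(L,\theta)$. Therefore there is a probability measure $\nu$ on the subspaces satisfying \eqref{eq:active} such that
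\begin{equation}\label{eq:kkt}
\int\nabla\Phi_L(\theta^*)\,d\nu(L)=0 .
\end{equation}
Otherwise a hyperplane would separate $0$ from these gradients and give a direction in which $\max_L\Phi_L$ decreases.

The derivative of $r_E(L)$ in a direction $\dot E$ is $\frac12\tr(J^{-1}\Pi_{JL}J^{-1}\dot E)$. Hence $\nabla\Phi_L(\theta^*)$ is an affine function of $\Pi_{JL}$. Consequently \eqref{eq:kkt} depends on $\nu$ only through $\bar\Pi:=\int\Pi_{JL}\,d\nu(L)$.

By \eqref{eq:active}, $\Pi_{N_>}\preceq\bar\Pi\preceq\Pi_{N_\ge}$. For $t\in(0,1)$, let $N_t$ be the span of the eigenvectors of $\bar\Pi$ with eigenvalues above $t$. These subspaces form a finite chain, they satisfy $N_>\subseteq N_t\subseteq N_\ge$, and $\bar\Pi=\int_0^1\Pi_{N_t}\,dt$.

It follows that the convex function $\bar\Phi:=\int_0^1\Phi_{J^{-1}N_t}\,dt$ has zero gradient at $\theta^*$. By \eqref{eq:active}, $\bar\Phi(\theta^*)=K_\alpha(S)$. Therefore, for every $\theta$,
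\[
\max_t\Phi_{J^{-1}N_t}(\theta)\ge\bar\Phi(\theta)\ge K_\alpha(S).
\]
Extending $\{J^{-1}N_t\}$ to a maximal chain proves the lemma.
\end{IEEEproof}

\subsection{Direct Part}

By continuity we may assume $\tr S<\mathsf P$. We build a code for the input $\bar X$ and transmit $S^{1/2}\bar X$. From now on we write $X$ for $\bar X$. Choose orthonormal coordinates in which $L_j$ is spanned by the last $d-j$ basis vectors. Let $X_{(j)}$ denote the $j$th coordinate and $X_{(\le j)}$ the first $j$ coordinates. For $X\sim\mathcal N(0,I)$,
\[
r_j:=I(X_{(j)};Y|X_{(\le j-1)})=r_B(L_{j-1})-r_B(L_j).
\]

Fix a small $\delta\in(0,1/2)$. For each $j$, draw a codebook $\cC_j\subset\R^n$ of $\lceil\e^{n(r_j-\delta)}\rceil$ independent standard Gaussian words. An element of $\cC_1\times\dots\times\cC_d$ is an input sequence $x^n\in(\R^d)^n$. Let $\cC$ be the set of those satisfying
\[
\Bigl\|\frac1n\sum_ix_ix_i^T-I\Bigr\|_{\mathrm{op}}\le\delta .
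\]
By the random coding theorem, successive decoding of the $d$ layers has vanishing expected error probability. By the law of large numbers, the expected fraction of the product lying in $\cC$ tends to one. We may therefore fix codebooks with distinct words such that $|\cC|\ge\frac12\prod_j|\cC_j|$ and Bob decodes a uniform $X^n\in\cC$ with vanishing error probability. For small $\delta$, every transmitted word meets the power constraint.

Let $\tP$ attain the minimum in Lemma~\ref{lem:var} for $(X^n,Z^n)$. The Shannon and differential entropies below are taken under $\tP$. Since $D(\tP\|P)<\infty$, these entropies and all second moments are finite. Put $c:=-\frac1n\E_{\tP}\log V^n(Z^n|X^n)$ and $D_X:=D(\tP_{X^n}\|P_{X^n})$. Then
\[
D(\tP\|P)=D_X+nc-\mathsf h(Z^n|X^n).
\]
Since $H(X^n)=\log|\cC|-D_X$, for each $j$ we have
\begin{align*}
H(X^n|Z^n)&\ge H(X^n|X^n_{(\le j)})-I(X^n;Z^n|X^n_{(\le j)})\\
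&\ge n\bigl(r_B(L_j)-d\delta\bigr)-\log2-D_X-\mathsf h(Z^n|X^n_{(\le j)})+\mathsf h(Z^n|X^n).
\end{align*}
Adding $\kappa D(\tP\|P)$ and using $\kappa\ge1$ yields
\begin{equation}\label{eq:d1}
H_\alpha(X^n|Z^n)\ge n\bigl(r_B(L_j)-d\delta+\kappa c\bigr)-\log2-\mathsf h(Z^n|X^n_{(\le j)})-(\kappa-1)\mathsf h(Z^n|X^n).
\end{equation}

Let $(X_*,Z_*)$ be the zero-mean Gaussian pair with the time-averaged second moments of $\tP$. Then $X_*\sim\mathcal N(0,\tilde S)$ with $\|\tilde S-I\|_{\mathrm{op}}\le\delta$. The conditional law of $Z_*$ is a test channel $V'=(G,\Sigma)$, where $\Sigma\succ0$ by (F2). This test channel does not depend on $j$. The number $c$ depends only on second moments. Applying (F2) to \eqref{eq:d1} therefore gives
\begin{equation}\label{eq:d2}
\frac1nH_\alpha(X^n|Z^n)\ge\max_j\bigl\{r_B(L_j)-I(X_*;Z_*|X_{*(\le j)})+\kappa D(V'\|V|P_{X_*})\bigr\}-d\delta-\frac{\log2}n .
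\end{equation}

The maximum in \eqref{eq:d2} is continuous in $(\tilde S,G,\Sigma)$. It is at least its $j=d$ term, which is $\kappa D(V'\|V|P_{X_*})$. Its minimization over $(G,\Sigma)$ can thus be restricted to one compact set for all $\|\tilde S-I\|_{\mathrm{op}}\le1/2$, so the minimum is continuous in $\tilde S$. At $\tilde S=I$ the $j$th term equals $\Phi_{L_j}(G,\Sigma)$. Lemma~\ref{lem:flag} now gives
\[
\liminf_n\frac1nH_\alpha(X^n|Z^n)\ge K_\alpha(S)-\epsilon(\delta),
\]
where $\epsilon(\delta)\to0$ as $\delta\to0$. Also $\log|\cC|\ge n(\frac12\log\det(I+B)-d\delta)-\log2$. Apply Lemma~\ref{lem:code} and let $\delta\to0$ to obtain the region.

Finally, the choice $(G,\Sigma)=(G_0,I)$ shows that $K_\alpha(S)\le\frac12\log\det(I+B)$. This gives the formula for $C_\alpha$.

\subsection{Proof of Corollary \ref{cor:scalar}}

Let $\gamma_b>\gamma_e$ be the signal-to-noise ratios at power $S$. Write $G=a\varrho$ and $\Sigma=a^2(1-\varrho^2)$, with $a>0$ and $|\varrho|<1$. Then
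\[
2\Lambda=\bigl[\log\bigl((1+\gamma_b)(1-\varrho^2)\bigr)\bigr]^+,\qquad2\Delta=a^2-2a\varrho\sqrt{\gamma_e}+\gamma_e-1-\log\bigl(a^2(1-\varrho^2)\bigr).
\]
Put $\varrho_b:=\sqrt{\gamma_b/(1+\gamma_b)}$. On $|\varrho|\le\varrho_b$, the sum $\Lambda+\Delta$ is nonincreasing in $\varrho$.

On $|\varrho|>\varrho_b$ we have $\Lambda=0$. The function $\Delta$ is convex in $\theta$ and vanishes at Eve's true channel, where $|\varrho|<\varrho_b$. Moving towards that channel reaches $|\varrho|=\varrho_b$ without increasing $\Delta$.

So we may take $\varrho=\varrho_b$. Minimizing over $a$ gives $a-1/a=\varrho_b\sqrt{\gamma_e}$ and the stated value. Full power is optimal, because differentiation gives
\[
2S\,\frac{dK_\infty}{dS}=\frac{(a^2-1-a^2\varrho_b^2)^2}{a^2\varrho_b^2}\ge0 .
\]

\section{Proofs of Theorem \ref{thm:dmc} and Corollary \ref{cor:dmc}}\label{app:dmc}

\subsection{Converse Part}

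Let $P_X$ be the time-averaged input distribution of a code, and fix $V'$. As in \eqref{eq:c1},
\[
H_\alpha(M_1|Z^n)\le H(M_1|Z'^n)+n\kappa D(V'\|V|P_X).
\]
With $T_i:=(Y^{i-1},Z_{i+1}'^{\,n})$, the identity of Csisz\'ar and K\"orner \cite{CK} gives
\[
I(M_1;Y^n)-I(M_1;Z'^n)=\sum_i\bigl[I(M_1;Y_i|T_i)-I(M_1;Z_i'|T_i)\bigr]\le n\Lambda(P_X,V').
\]
The inequality follows by including a uniform time index in $T$. Fano's inequality and \eqref{eq:sibid} now yield \eqref{eq:ub}.

\subsection{Direct Part}

In \eqref{eq:lb}, $V'$ may be restricted to the compact set on which $V'(\cdot|u,x)\ll V(\cdot|x)$ for all $(u,x)$. The objective is continuous there. We may thus assume that $P_{UX}$ is rational, that $n$ is a multiple of its denominator, and that $I(U;Y)>0$.

Fix $0<R<I(U;Y)$. Take a code $\cC$ of composition $P_U$ and rate at least $R$ whose maximal error probability over $P_{Y|U}$ is exponentially small \cite[Ch.~10]{CKbook}. Let $U^n$ be uniform on $\cC$. Let $X^n$ be uniform over the sequences having joint type $P_{UX}$ with $U^n$. This conditional law is at most a polynomial in $n$ times $P_{X|U}^n$, so Bob still recovers $U^n$.

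Let $\tP$ attain the minimum in Lemma~\ref{lem:var} for $(U^n,Z^n)$. Extend it by $P_{X^n|U^nZ^n}$, which leaves the divergence unchanged. The time-averaged law of $(U_i,X_i,Z_i)$ under $\tP$ has the form $P_{UX}V'$. Put $c:=-\E\log V(Z'|X)=D(V'\|V|P_{UX})+H(Z'|UX)$. Subadditivity of entropy gives
\[
D(\tP\|P)\ge nc-H_{\tP}(Z^n|U^nX^n)\ge nD(V'\|V|P_{UX}).
\]
It also gives
\begin{align*}
H_{\tP}(U^n|Z^n)+D(\tP\|P)&=\log|\cC|+nH(X|U)+nc-H_{\tP}(Z^n)-H_{\tP}(X^n|U^nZ^n)-O(\log n)\\
&\ge n\bigl[R-I(U;Z')+D(V'\|V|P_{UX})\bigr]-O(\log n).
\end{align*}
Since $\kappa\ge1$ and $H_{\tP}(U^n|Z^n)\ge0$, these two bounds imply
\[
H_\alpha(U^n|Z^n)\ge n\bigl([R-I(U;Z')]^++\kappa D(V'\|V|P_{UX})\bigr)-O(\log n).
\]
Apply Lemma~\ref{lem:code} with $R_0=0$ and let $R\uparrow I(U;Y)$ to obtain \eqref{eq:lb}.

\subsection{Proof of Corollary \ref{cor:dmc}}

\emph{Part 1.} If $C_1>0$, choose $P_{UX}$ with $I(U;Y)>I(U;Z)$. The objective in \eqref{eq:lb} is then positive at every $V'$, so its minimum is positive. The other direction follows from $C_\alpha\le C_1$.

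\emph{Part 2.} In \eqref{eq:ub} take $V'=\mathrm{BSC}(t)$ with $t\in[p,q]$. It is a degraded version of $W$, so $\Lambda\le I(X;Y)-I(X;Z')\le h(t)-h(p)$. Thus
\[
C_\alpha\le g(t):=h(t)-h(p)+\kappa d(t\|q).
\]
The function $g$ is convex on $[0,1]$, with minimum $h_\alpha(q)-h(p)$ at $q_\alpha\le q$. The choice $t=\max\{p,q_\alpha\}$ gives the upper bound.

In \eqref{eq:lb} take $U=X$ uniform. For any $V'$, let $t:=\Pr\{Z'\ne X\}$ and $\eta:=H(Z'|X)\le h(t)$. The objective is at least
\[
[\eta-h(p)]^++\kappa\bigl(h(t)+d(t\|q)-\eta\bigr)\ge[h(t)-h(p)]^++\kappa d(t\|q),
\]
because the left side is nonincreasing in $\eta$. The right side is at least $g(\max\{t,p\})$, which gives the matching lower bound.

\emph{Part 3.} Let $V_t$ be the erasure channel with parameter $t$. For $t\in[p,q]$, degradedness gives $\Lambda(P_X,V_t)\le(t-p)\log|\mathcal X|$. This proves the upper bound.

For the lower bound take $U=X$ uniform. Any $V'\ll V$ is an erasure channel whose erasure probability may depend on the input. Let $t$ be its average erasure probability and let $\eta:=D(V'\|V_t|P_X)$. Then
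\[
I(X;Z')\le(1-t)\log|\mathcal X|+\eta,\qquad D(V'\|V|P_X)=\eta+d(t\|q).
\]
Since $\kappa\ge1$, the objective is at least $[t-p]^+\log|\mathcal X|+\kappa d(t\|q)$. This expression is minimized in $[p,q]$.

\emph{Part 4.} We have $\Lambda(P_X,V')\le\sup I(U;Y|Z',T)\le H(Y|Z')$. The choice $U=Y$ in \eqref{eq:lb} attains the resulting bound.

\section{Proof of Theorem \ref{thm:product}}\label{app:product}

We use the alphabet $\{\pm1\}$. Put $\varphi(a):=\log2-h(\frac{1-a}2)$, so that $\varphi(a)\ge a^2/2$. Densities, norms and the expectation $\E_Q$ refer to the uniform distribution $Q$ on the cube. A product of binary symmetric channels with correlation $\rho$ multiplies the Fourier coefficient $\hat f(A)$ of an input density $f$ by $\rho^{|A|}$.

\subsection{Positivity of the Capacity}

We use the achievability result \cite[Prop.~2]{YT}. It states that for $\alpha\in(1,2]\cup\{\infty\}$ and any $P_{UX}$ with $P_Z=Q_Z$,
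\[
C_\alpha(Q_Z)\ge I(U;Y)-\sum_uP_U(u)D_\alpha(P_{Z|U=u}\|Q_Z).
\]
Apply it to $\ell$ channel uses, with $X^\ell$ uniform and $U=X_1\cdots X_\ell$. Given $U=u$, Eve's output has density $1+u\rho_e^\ell z_1\cdots z_\ell$, and similarly for Bob. Thus $I(U;Y^\ell)=\varphi(\rho_b^\ell)\ge\rho_b^{2\ell}/2$.

Eve's divergence is at most $\log(1+\rho_e^{2\ell})$ for $\alpha\le2$, and it equals $\log(1+\rho_e^\ell)$ for $\alpha=\infty$. For large $\ell$ the rate is therefore positive if $\alpha\le2$. It is also positive if $\alpha=\infty$ and $\rho_b^2>\rho_e$.

Now let $\alpha=\infty$ and $\rho_b^2\le\rho_e$. Suppose that the divergence in \eqref{eq:eff} is at most $\epsilon$. Let $f$ be the input density given a value of $M_1$, and let $f_b,f_e$ be the two output densities. Then $f_e\le\e^\epsilon$ everywhere, so
\[
\|f_b\|_2^2=\sum_A\rho_b^{2|A|}\hat f(A)^2\le\sum_A\rho_e^{|A|}\hat f(A)^2=\E_Q[ff_e]\le\e^\epsilon .
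\]
Since $D\le D_2$, this gives $I(M_1;Y^n)\le\epsilon$. Hence $C_\infty(Q_Z)=0$.

\subsection{Vanishing of the Formula}

A constant $U$ gives the value $0$ in \eqref{eq:YT}. Also $I(U;Y^k)\le D(P_{Y^k|U}\|Q|P_U)$. Write $\pi V'$ for the output law of a channel $V'$ under an input law $\pi$. It suffices to find, for every $\pi$ on $\{\pm1\}^k$, a channel $V'$ such that
\begin{equation}\label{eq:goal}
D(\pi V'\|Q)-\kappa D(V'\|V^k|\pi)\ge D(\pi W^k\|Q).
\end{equation}

\emph{Part 1.} Let $1+g$ and $1+g'$ be the densities of $\pi V^k$ and $\pi W^k$. Put $\Psi(g):=\E_Q[(1+g)\log(1+g)]$ and $c:=q^k/(4\kappa)$. Define
\[
V'(z|x):=V^k(z|x)+c\,2^{-k}g(z).
\]
This is a channel, because $\E_Qg=0$, $|g|\le2^k$ and $V^k\ge q^k$. Bounding relative entropy by the $\chi^2$-divergence gives $D(V'\|V^k|\pi)\le c^2(2q)^{-k}\|g\|_2^2$.

By convexity, $D(\pi V'\|Q)=\Psi((1+c)g)\ge(1+c)\Psi(g)$. Since $1+g\le2^k$, Taylor's theorem gives $\Psi(g)\ge2^{-k-1}\|g\|_2^2$. The left side of \eqref{eq:goal} is therefore at least $\Psi(g)+c\,2^{-k-2}\|g\|_2^2$.

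Put $r:=(\rho_b/\rho_e)^k$. Fourier expansion gives $\|g'\|_2\le r\|g\|_2$ and $\|g'-g\|_2\le(r-1)\|g\|_2$. Since $1+g'\ge(2p)^k$, convexity yields
\[
\Psi(g')-\Psi(g)\le\E_Q[(g'-g)\log(1+g')]\le r(r-1)(2p)^{-k}\|g\|_2^2 .
\]
The coefficient on the right tends to zero as $p\uparrow q$. Hence \eqref{eq:goal} holds for all $\pi$ once $p$ is close enough to $q$.

\emph{Part 2.} Here $k=\kappa=1$, and the left side of \eqref{eq:goal} equals $\E\log(2V(Z'|X))-I(X;Z')$. By symmetry assume that $\pi$ has mean $a\ge0$. The right side is $\varphi(\rho_ba)$.

If $a\le\rho_e$, choose the joint law in which $Z'$ has mean $a/\rho_e$ and $X$ is obtained from $Z'$ through $\mathrm{BSC}(q)$. The left side then equals $\varphi(a)\ge\varphi(\rho_ba)$.

If $a\ge\rho_e$, take $Z'=1$. The left side is then affine in $a$. It equals $\varphi(\rho_e)$ at $a=\rho_e$ and $\log(1+\rho_e)$ at $a=1$. By the hypothesis it dominates the convex function $\varphi(\rho_ba)$ at both endpoints, and hence on the whole interval.

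For $p=1/4$ and $q=2/5$ we have $\rho_b^2=1/4>1/5=\rho_e$ and $\varphi(1/2)<0.14<\log1.2$.

\section{Proofs of Proposition \ref{prop:dp} and Theorem \ref{thm:dp}}\label{app:dp}

\subsection{Proof of Proposition \ref{prop:dp}}

Suppose that $C_\DP>0$. In a sequence of codes of positive rate, take the two values of $M_1$ with the smallest error probabilities. They define bit embeddings with $\beta_b\to1$ and $\beta_e\to0$.

Conversely, suppose that some bit embedding has $\beta_b>\beta_e$. Fix the constants
\[
\epsilon:=0.01,\qquad\eta:=\epsilon/2,\qquad K:=2^{40},\qquad c:=32K/\epsilon .
\]

\emph{Step 1: Amplifying the ratio.} Encode $U$ as the product of $t$ uniform signs, and send each sign through an independent copy of the embedding. Posterior means multiply, so the new parameters are $\beta_b^t$ and $\beta_e^t$. We may therefore assume that
\begin{equation}\label{eq:ratio}
(c+1)\beta_e\le\beta_b/2 .
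\end{equation}

\emph{Step 2: A one-sided bound.} Let $N:=\lceil c/\beta_b\rceil\le(c+1)/\beta_b$. A \emph{block} consists of $N$ independent uses of the embedding. In a \emph{hole}, the $N$ embedded signs are independent and uniform. In a \emph{mark}, they all equal one uniform sign.

Let $\mu_i$ be Bob's posterior mean computed from the $i$th use alone. Given the sign $u$, his observation in that use has density $1+u\mu_i$ with respect to its unconditional law. Hence $\E[\mu_i|u]=u\beta_b$ and $\E[\mu_i^2|u]\le2\beta_b$. In a hole, the $\mu_i$ are independent with mean $0$ and variance $\beta_b$. Bob declares a mark if $|\sum_i\mu_i|\ge N\beta_b/2$. By Chebyshev's inequality he errs with probability at most $8/c$ in either case.

Let $\nu_i$ be Eve's posterior mean computed from the $i$th use alone. The density of her observation under a mark, with respect to its law under a hole, is
\[
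\frac12\prod_i(1+\nu_i)+\frac12\prod_i(1-\nu_i)\ge\prod_i(1-\nu_i^2)^{1/2}\ge1-N\beta_e\ge\frac12,
\]
where the last step uses \eqref{eq:ratio}. Thus her likelihood ratio $\ell$ of a hole to a mark always lies in $[0,2]$.

\emph{Step 3: A two-sided bound.} We use the inner product extractor \cite{CG}. Let $(s_{ij})$ be the $K\times K$ Sylvester--Hadamard matrix with its all-ones row deleted. Its entries sum to zero and its operator norm is $\sqrt K$.

Define a new bit embedding on two groups of blocks, of sizes $K-1$ and $K$. To send $u$, proceed as follows.
\begin{itemize}
\item With probability $\eta$, send marks in all blocks.
\item Otherwise choose $(i,j)$ uniformly subject to $s_{ij}=u$. Send holes in block $i$ of the first group and block $j$ of the second group, and marks elsewhere.
\end{itemize}
Bob classifies every block and outputs $s_{ij}$ for the two holes he finds. For each $u$, his error probability is at most $\eta+16K/c=\epsilon$.

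Let $\ell_i$ and $\ell_j'$ be Eve's likelihood ratios in the two groups. With respect to her law when all blocks are marks, her density given $u$ is
\[
\eta+\frac{1-\eta}{K(K-1)}\sum_{i,j}(1+us_{ij})\ell_i\ell'_j .
\]
The part that does not involve $u$ is at least $\eta$. Also $|\sum_{i,j}s_{ij}\ell_i\ell_j'|\le4K\sqrt{K-1}$. Her posterior mean of $U$ is therefore bounded in absolute value by $4/(\eta\sqrt{K-1})\le\epsilon$.

\emph{Step 4: A positive rate.} Treat the embedding of Step~3 as a memoryless channel with binary input, and use it $n$ times. Assign to each of $\lceil\e^{n/2}\rceil$ messages a list of $L:=\lceil\e^{2\epsilon n}\rceil$ independent uniform words in $\{\pm1\}^n$. The encoder sends a uniformly chosen word from the list of its message. By Fano's inequality, Bob's mutual information per use is at least $\log2-h(\epsilon)>\frac12+2\epsilon$. His expected error probability therefore vanishes.

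With respect to her output law under uniform input words, Eve's density given a message is
\begin{equation}\label{eq:multi}
\frac1L\sum_{u^n\text{ in the list}}\ \prod_{i=1}^n(1+u_i\nu_i),
\end{equation}
where $\nu\in[-\epsilon,\epsilon]^n$ is now her vector of posterior means for the $n$ uses. For fixed $\nu$, the summands are independent, have mean one, and lie in $[0,\e^{\epsilon n}]$. By (F1), \eqref{eq:multi} lies in $[1-1/n,1+1/n]$ except with probability at most $2\exp(-\e^{\epsilon n}/(3n^2))$.

Take a union bound over all messages and the $2^n$ vertices of $[-\epsilon,\epsilon]^n$. Since \eqref{eq:multi} is affine in each $\nu_i$, the bounds extend from the vertices to the whole cube. Hence there are reliable codes for which the left side of \eqref{eq:dp} is at most $\log\frac{n+1}{n-1}$.

Each use of the embedding takes a fixed number of channel uses, so the rate is positive. In the Gaussian case each use also has finite expected energy. Padding with zeros then meets the power constraint and reduces the rate by a constant factor.

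\subsection{Proof of Theorem \ref{thm:dp} for Gaussian Channels}

We first note a way to build bit embeddings. If $X^k\sim P$ and $f$ satisfies $|f|\le1$ and $\E f=0$, then $dP_\pm:=(1\pm f)\,dP$ is a bit embedding with
\begin{equation}\label{eq:embed}
\beta_b=\E\bigl[\E[f|Y^k]^2\bigr],\qquad\beta_e=\operatorname{ess\,sup}\E[f|Z^k]^2 .
\end{equation}

If $A_b^TA_b\preceq A_e^TA_e$, then Eve can simulate Bob by (F3), and $C_\DP=C_1=0$.

Otherwise let $X\sim\mathcal N(0,I)$. The posterior covariances are $\Theta_b=(I+A_b^TA_b)^{-1}$ and $\Theta_e=(I+A_e^TA_e)^{-1}$. Inversion reverses the semidefinite order, so there is a unit vector $\omega$ with
\[
v_b:=\omega^T\Theta_b\,\omega<v_e:=\omega^T\Theta_e\,\omega\le1 .
\]
Take $f(x):=\sin(t\omega^Tx)$. Then $\E[f|Z]=\e^{-t^2v_e/2}\sin(t\omega^T\E[X|Z])$, and similarly for Bob. Since $\omega^T\E[X|Y]\sim\mathcal N(0,1-v_b)$, \eqref{eq:embed} gives
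\[
\beta_e\le\e^{-t^2v_e},\qquad\beta_b=\tfrac12\,\e^{-t^2v_b}\bigl(1-\e^{-2t^2(1-v_b)}\bigr).
\]
For large $t$ we have $\beta_b>\beta_e$, and Proposition~\ref{prop:dp} gives $C_1\ge C_\DP>0$.

\subsection{Proof of Theorem \ref{thm:dp} for Discrete Channels}

Every column of $V^n$ is a nonnegative combination of columns of $(V^*)^n$. Every column of $(V^*)^n$ is a positive multiple of a column of $V^n$. Thus the left side of \eqref{eq:dp} is the same for $V$ and $V^*$. We may therefore assume that $V=V^*$, so that $V$ has linearly independent columns.

If $V$ is less noisy than $W$, then $C_\DP\le C_1=0$.

Otherwise the function $P\mapsto H(PV)-H(PW)$ is not concave, since concavity and Jensen's inequality would make $V$ less noisy (cf.\ \cite{vanDijk}). Its second derivative is thus positive in some direction at some strictly positive $P$. Equivalently, for $X\sim P$ there is a function $g_0$ with $\E g_0=0$ and
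\[
\zeta:=\E\bigl[\E[g_0|Y]^2\bigr]-\E[\nu(Z)^2]>0,\qquad\text{where }\nu(z):=\E[g_0|Z=z].
\]

This is an advantage over Eve on average. We convert it into an advantage over her worst case by making her posterior mean have constant modulus. Since the columns of $V$ are linearly independent and $P>0$, the map $g\mapsto\E[g|Z=\cdot\,]$ is onto $\R^{\mathcal Z}$. For small $t>0$, choose $g_1$ with $\E[g_1|Z=z]=\sqrt{1-t^2\nu(z)^2}$. The complex function $g:=g_1+\mathrm i\,tg_0$ satisfies $|\E[g|Z]|=1$ everywhere. By Jensen's inequality,
\[
\lambda:=\E\bigl|\E[g|Y]\bigr|^2\ge\Bigl(\E\sqrt{1-t^2\nu(Z)^2}\Bigr)^2+t^2\,\E\bigl[\E[g_0|Y]^2\bigr]=1+t^2\zeta+O(t^4).
\]
Fix $t$ so that $\lambda>1$.

Now let $X^k\sim P^k$ and $g_{(k)}(x^k):=\prod_ig(x_i)$. Then $|\E[g_{(k)}|Z^k]|=1$ and $\E|\E[g_{(k)}|Y^k]|^2=\lambda^k$. For $f_0$ equal to either the real or the imaginary part of $g_{(k)}$, we therefore have
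\[
|\E[f_0|Z^k]|\le1,\qquad\E\bigl[\E[f_0|Y^k]^2\bigr]\ge\lambda^k/2 .
\]
In particular $|\E f_0|\le1$. Put $f:=\tau(f_0-\E f_0)$, with $\tau>0$ so small that $|f|\le1$. By \eqref{eq:embed},
\[
\beta_e\le4\tau^2,\qquad\beta_b\ge\tau^2(\lambda^k/2-1).
\]
For $\lambda^k>10$ we have $\beta_b>\beta_e$, and Proposition~\ref{prop:dp} gives $C_\DP>0$.

\end{document}
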